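\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\renewcommand{\thelemma}{\thesection\arabic{lemma}}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\sX}{\mathcal X}
\newcommand{\sB}{\mathcal B}
\newcommand{\sF}{\mathcal F}
\newcommand{\Fc}{\mathcal F_{\mathrm c}}
\newcommand{\Fs}{\mathcal F_{\mathrm s}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\MC}{\textsc{Monotone Continuity}}
\newcommand{\ST}{\textsc{Stationarity}}
\newcommand{\WD}{\textsc{Weak Dominance}}
\newcommand{\TMon}{\textsc{Weak $\sT$-Monotonicity}}
\newcommand{\TMeas}{\textsc{$\sT$-Measurability}}
\newcommand{\TSep}{\textsc{$\sT$-Separability}}
\newcommand{\TD}{\textsc{$\sT$-Dominance}}
\newcommand{\SMon}{\textsc{$\sS$-Monotonicity}}
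\newcommand{\SSep}{\textsc{$\sS$-Separability}}
\newcommand{\SI}{\textsc{Stake Independence}}
\begin{document}

\title{Discounted Subjective Expected Utility\\ in Continuous Time without Time Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bastianello and Vergopoulos characterize Discounted Subjective Expected Utility in continuous time by six axioms. We show that their time-separability axiom is redundant as soon as one event is uncertain. On acts with countably many outcomes, three of the six axioms then suffice. When no event is uncertain, dropping time separability leads, on finitely-valued acts, to recursive utility generated by an ordinary differential equation. We also answer their question about time-wise dominance.
\end{abstract}

\section{Introduction}

Suppose you find two plans for next year equally good when either is to be followed by a modest pension. Should you still find them equally good if the pension is generous? Axiomatizations of exponential discounting usually postulate that you should. Now let a coin be tossed, and suppose you do not care which side brings the generous pension and which the modest one. If your preferences are stationary, you still do not care when the pension starts in a year, whatever plans are attached to heads and tails in the meantime. You can therefore move the modest pension to heads, replace one plan by the other there, and move the generous pension back, all without gain or loss. The coin has settled the question.

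This paper uses that observation to strengthen the theorem of Bastianello and Vergopoulos (2024), henceforth BV. For arbitrary state and outcome spaces, BV characterize Discounted Subjective Expected Utility (DSEU),
\[V(f)\ =\ \int_\sS\int_0^\infty \lambda e^{-\lambda t}\,u[f(s,t)]\,dt\,d\mu(s).\]
Three of their axioms concern all acts: \MC, \ST\ and \textsc{Dominance}. The other three concern deterministic acts: \TSep, \textsc{$\sT$-Monotonicity} and \TMeas. Their construction of the discount rate starts from \TSep.

We make three contributions. First, if a single event is uncertain, \TSep\ can be deleted, together with the strict clauses of \textsc{Dominance} and \textsc{$\sT$-Monotonicity}. On acts with countably many outcomes, all three axioms on deterministic acts can be deleted. Second, we determine what happens when no event is uncertain. Exponential discounting may then fail, but on finitely-valued acts the continuation utility must solve a well-posed differential equation, although no smoothness is assumed. Third, BV ask how their axioms should be changed if dominance is imposed date by date instead of state by state. We give such an axiomatization, and show that conditions on deterministic and time-constant acts alone cannot provide one.

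Related literature. In discrete time, Koopmans (1960) derives recursive utility from stationarity, and exponential discounting from an added separability postulate. Kochov (2015) and Bastianello and Faro (2023) treat uncertainty with a topological outcome space and keep a time-separability axiom. Without it, stationarity with respect to \emph{deterministic} initial segments leaves room for the endogenous discounting of Uzawa (1968); see Epstein (1983), Hara (2016) and Bommier, Kochov and Le Grand (2019). The \ST\ axiom of BV also allows state-dependent initial segments, and we exploit this.

The closest antecedent of our first result is Zuber (2011). In a discrete-time model of social choice, he finds that a stationary, history-independent and Paretian planner requires individuals who discount additively at a common rate. States play here the role of his individuals. It is also known that dominance along \emph{both} dimensions of a matrix forces additivity when outcomes are rich; see Mongin and Pivato (2015) and Li, Rohde and Wakker (2026). Our first theorem imposes dominance along one dimension and applies even with two outcomes. Finally, the differential form of recursive utility is due to Epstein (1987) and Duffie and Epstein (1992), who work with it under regularity assumptions. Here it is derived from ordinal axioms.

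Sections \ref{s:frame} and \ref{s:ax} set out the framework and the axioms, and Section \ref{s:main} states the results. Section \ref{s:ex} returns to the coin and gives examples showing which hypotheses are needed. The proofs are in the appendices.

\section{Framework}\label{s:frame}

We work in the setting of BV. The \emph{state space} $(\sS,\sB_\sS)$ and the \emph{outcome space} $(\sX,\sB_\sX)$ are measurable spaces, and singletons belong to $\sB_\sX$. Time is $\sT=[0,\infty)$ with its Borel sets $\sB_\sT$, and $\sB$ is the product $\sigma$-algebra on $\sS\times\sT$. We write $|A|$ for the Lebesgue measure of $A\in\sB_\sT$, and $\eps_\lambda$ for the measure on $\sT$ with density $\lambda e^{-\lambda t}$. A sequence of sets is \emph{vanishing} if it decreases to $\varnothing$.

\emph{Acts} are measurable maps $\sS\times\sT\to\sX$. They form the set $\sF$. Those with countable range form $\Fc$, and those with finite range, called \emph{simple}, form $\Fs$. A \emph{stream} is an act that does not depend on the state, and a \emph{stochastic act} is one that does not depend on time. Outcomes are identified with constant acts.

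For $t\in\sT$, the act $f_tg$ equals $f(s,r)$ at dates $r<t$ and $g(s,r-t)$ at dates $r\ge t$. We put $f_\infty g=f$. For $E\in\sB$, the act $f_Eg$ equals $f$ on $E$ and $g$ elsewhere. In this notation, $E\in\sB_\sS$ stands for $E\times\sT$, and $A\in\sB_\sT$ stands for $\sS\times A$.

A \emph{preference} $\succsim$ is a complete and transitive relation on one of the domains $\sF$, $\Fc$, $\Fs$, such that $y\succ x$ for some outcomes $x,y$. Under the monotonicity and dominance axioms of BV, the last condition is just nontriviality. An event $E\in\sB_\sS$ is \emph{uncertain} if
\[y\ \succ\ y_Ex\ \succ\ x\qquad\text{for some outcomes }x,y.\]

\section{Axioms}\label{s:ax}

In each axiom, acts range over the domain of $\succsim$. The following three are the central ones. The first two are those of BV, and the third is their \textsc{Dominance} without its strict clause.

\MC: If $f\succ g$, $x\in\sX$ and $(E_n)$ is a vanishing sequence in $\sB$, then $x_{E_n}f\succ g$ and $f\succ x_{E_n}g$ for some $n$.

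\ST: The rankings $f\succsim g$ and $h_tf\succsim h_tg$ are equivalent, whatever the acts $f,g,h$ and the date $t\in\sT$.

\WD: If $f(s,\cdot)\succsim g(s,\cdot)$ in every state $s$, then $f\succsim g$.

The next three are the axioms that BV impose on streams. From the first we have again removed the strict clause.

\TMon: If $a,b$ are streams and $a(t)\succsim b(t)$ at every date $t$, then $a\succsim b$.

\TMeas: For each stream $a$, the sets $\{x: x\succ a\}$ and $\{x: a\succ x\}$ belong to $\sB_\sX$.

\TSep: For disjoint $A,B\in\sB_\sT$, whether $y_A(x_Ba)\succsim x_A(y_Ba)$ holds depends neither on the stream $a$ nor on the outcomes $y\succ x$.

The last four axioms are used only in Theorem \ref{t:time}. Two of them exchange the roles of states and dates in \WD\ and \TMon.

\TD: If $f(\cdot,t)\succsim g(\cdot,t)$ at every date $t$, then $f\succsim g$.

\SMon: If $\phi,\chi$ are stochastic acts and $\phi(s)\succsim\chi(s)$ in every state $s$, then $\phi\succsim\chi$.

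The other two are versions of postulates P2 and P4 of Savage (1954). The second says that the time equivalent of a bet does not depend on its prizes.

\SSep: For $E\in\sB_\sS$, whether $f_Eh\succsim g_Eh$ holds does not depend on the act $h$.

\SI: For $E\in\sB_\sS$ and $t\in\sT$, whether $y_Ex\succsim y_tx$ holds does not depend on the outcomes $y\succ x$.

\section{Main results}\label{s:main}

A \emph{DSEU representation} consists of a rate $\lambda>0$, a nonconstant $u:\sX\to\R$ and a countably additive probability $\mu$ on $\sB_\sS$ such that $\succsim$ is represented by
\[V(f)\ =\ \int_{\sS\times\sT}u\circ f\ d(\mu\times\eps_\lambda).\]

\begin{theorem}\label{t:main}
Suppose that some event is uncertain, or that \TSep\ holds.
\begin{enumerate}
\item[(a)] A preference on $\Fc$ satisfies \MC, \ST\ and \WD\ if and only if it has a DSEU representation with $u$ bounded.
\item[(b)] A preference on $\sF$ satisfies these three axioms, \TMon\ and \TMeas\ if and only if it has a DSEU representation with $u$ bounded and measurable.
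\end{enumerate}
The preference determines $\lambda$ and $\mu$, and determines $u$ up to a positive affine transformation.
\end{theorem}

Part (b) contains the sufficiency of the axioms of BV as a special case. It also shows that \TSep\ is superfluous unless beliefs take only the values $0$ and $1$. BV attribute the need for a monotonicity axiom to the continuity of time. Part (a) shows that the need arises only from acts with uncountably many outcomes. In particular, when $\sX$ is countable and some event is uncertain, the three central axioms characterize DSEU on all of $\sF$.

The opening hypothesis of Theorem \ref{t:main} cannot simply be omitted (Section \ref{s:ex}). To describe what else can occur, let $J$ be a real interval. Call $G:\sX\times J\to\R$ a \emph{generator} if each $G(x,\cdot)$ is Borel. A \emph{solution} for a simple stream $a$ on an interval $I\subseteq\sT$ is a Lipschitz map $w$ from $I$ into a compact subset of $J$ such that
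\[w'(t)\ =\ -G(a(t),w(t))\qquad\text{for almost all }t\in I.\]
Say that simple streams $a^n$ \emph{converge in measure} to $a$ if all of them take values in one finite set and $|\{a^n\neq a\}\cap[0,t]|\to0$ for each $t$. The generator is \emph{well posed} if the following hold.
\begin{enumerate}
\item[(W1)] Each simple stream $a$ has exactly one solution on $\sT$. Its value at $0$ is denoted by $U_G(a)$.
\item[(W2)] Two solutions for the same stream on a compact interval coincide if they agree at one date.
\item[(W3)] If $a^n$ converges in measure to $a$, then $U_G(a^n)\to U_G(a)$.
\end{enumerate}
Exponential discounting is the case $G(x,v)=\lambda(u(x)-v)$.

Next, let $\mu$ be a countably additive probability with values in $\{0,1\}$. For each simple act $f$ there is a unique stream $f^\mu$ such that $f(s,\cdot)=f^\mu$ for $\mu$-almost all $s$. Indeed, the sets in $\sB$ whose sections are almost surely equal to one fixed set form a $\sigma$-algebra containing the rectangles.

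\begin{theorem}\label{t:rec}
Let a preference on $\Fs$ satisfy \TMon. It satisfies \MC, \ST\ and \WD\ if and only if
\begin{enumerate}
\item[(i)] it has a DSEU representation, or
\item[(ii)] it is represented by $f\mapsto U_G(f^\mu)$, for a well-posed generator $G$ and a countably additive probability $\mu$ with values in $\{0,1\}$.
\end{enumerate}
Under these axioms, (i) holds if some event is uncertain, and (ii) holds otherwise.
\end{theorem}

For finite $\sX$, this describes on the whole of $\sF$ what remains when \TSep\ is dropped. For general $\sX$, alternative (ii) is established on simple acts only. The generator that we construct is bounded in $v$ for each outcome. We do not know whether it can always be chosen continuous in $v$.

Our last result answers the question on time-wise dominance raised at the end of Section 3 of BV.

\begin{theorem}\label{t:time}
Suppose that some event is uncertain, or that \TSep\ holds. A preference on $\sF$ satisfies \MC, \ST, \TMeas, \TD, \SMon, \SSep\ and \SI\ if and only if it has a DSEU representation with $u$ bounded and measurable.
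\end{theorem}

The proofs run as follows. Appendix \ref{a:te} obtains time equivalents from \MC\ and \ST\ alone. It also shows that any two simple streams can be made indifferent by placing suitable initial segments of equal length before them. Appendix \ref{a:disc} uses this to prove a cancellation condition across an uncertain event and its complement. On the resulting additive scale, all initial segments of a given length act as affine maps with one common slope, which is the discount factor. Appendix \ref{a:rep} constructs $\mu$ and extends the representation, and Appendix \ref{a:pf} completes Theorems \ref{t:main} and \ref{t:time}. Appendix \ref{a:rec} proves Theorem \ref{t:rec}. There, each outcome defines a clock on the set of indifference classes, and the main point is that these clocks run at comparable speeds.

\section{Stationarity, dominance and separability}\label{s:ex}

Let $a,b,h,h'$ be streams with $h_ta\sim h'_ta$, and let $E$ be an event with $a_Eb\sim b_Ea$. In the matrices below, the columns are $E$ and $E^c$, and the rows are the periods before and after $t$:
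\[\begin{pmatrix}h&h\\ b&a\end{pmatrix}\ \sim\ \begin{pmatrix}h&h\\ a&b\end{pmatrix}\ \sim\ \begin{pmatrix}h'&h\\ a&b\end{pmatrix}\ \sim\ \begin{pmatrix}h'&h\\ b&a\end{pmatrix}.\]
The outer indifferences follow from \ST, and the middle one from \WD. The first and last acts agree on $E^c$. So if dominance is strict on $E$, then $h_tb\sim h'_tb$. This is the argument of the introduction. The proof of Theorem \ref{t:main} needs neither the symmetry of $E$ nor strictness.

\emph{Example 1: some uncertainty is needed.} Let $\sS$ be a singleton and $\sX=\{0,\frac12,1\}$. Put $\rho(0)=\rho(1)=1$ and $\rho(\frac12)=\frac32$, and consider the Uzawa utility
\[W(a)\ =\ \int_0^\infty a(t)\,\rho(a(t))\,\Delta_a(t)\,dt,\qquad \Delta_a(t)=\exp\Big(-\int_0^t\rho(a(r))\,dr\Big).\]
It satisfies \ST. Its generator $G(x,v)=\rho(x)(x-v)$ is strictly increasing in $x$ for $v\in[0,1]$. With $v_b(t)=W(b(t+\cdot))$, differentiating $(v_a-v_b)\Delta_a$ gives
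\[W(a)-W(b)\ =\ \int_0^\infty\big[G(a(t),v_b(t))-G(b(t),v_b(t))\big]\Delta_a(t)\,dt.\]
This yields \MC\ and monotonicity, even in its strict form. The values $W(1_t0)=1-e^{-t}$, $t\in[0,\infty]$, fill $[0,1]$. Hence a DSEU functional with $u(0)=0$ and $u(1)=1$ would have $\lambda=1$ and would equal $W$. It would give the stream $(\frac12)_t0$ the value $(1-e^{-t})/2$, whereas $W$ gives it $(1-e^{-3t/2})/2$.

\emph{Example 2: time-wise dominance is not enough.} Let $\sS=\{1,2\}$ and $\sX=\{0,1\}$, and evaluate $f$ by applying $W$ to $t\mapsto[f(1,t)+f(2,t)]/2$. The event $\{1\}$ is uncertain, and \MC, \ST\ and \TD\ hold. On all streams and all stochastic acts, this functional equals DSEU with $\lambda=1$ and equally likely states. By the computation in Example 1, the preference has no DSEU representation. So \SSep\ in Theorem \ref{t:time} cannot be replaced by any conditions that compare only streams and stochastic acts. The example also shows that \WD\ is needed in Theorem \ref{t:main}.

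\emph{Example 3: the other four axioms in Theorem \ref{t:main}(b) are needed.} Let $\sS=\{1,2\}$ and $\sX=[0,1]$ with its Borel sets. Rank acts by $U(f(1,\cdot))+U(f(2,\cdot))$ for a functional $U$ on streams.
\begin{itemize}
\item If $U(a)=\sum_{x\in\sX}x\,\eps_1\{a=x\}$, only \TMon\ fails. The stream $t\mapsto(1+e^{-t})/2$ has value $0$, less than the constant $1/2$.
\item If $U(a)=\int u\circ a\,d\eps_1$, with $u$ the indicator of a universally measurable set that is not Borel, only \TMeas\ fails.
\item If $U(a)=\int a(t)(1+t)^{-2}dt$, only \ST\ fails.
\end{itemize}
Finally, ranking the exponentially discounted outcomes in the two states lexicographically violates only \MC. In all four cases $\{1\}$ is uncertain.

\appendix
\section*{Appendix}

\section{Time equivalents}\label{a:te}

This appendix draws the consequences of \MC\ and \ST. For finite $Y\subseteq\sX$, let $\Sigma(Y)$ be the set of $Y$-valued streams. A \emph{step act} is a simple act whose level sets lie in the algebra $\mathcal A$ generated by the sets $E\times[t,\infty)$, $E\in\sB_\sS$. A \emph{step stream} is thus obtained from a constant by finitely many operations $a\mapsto z_ta$ with $z\in\sX$. A step act yields a fixed step stream on each cell of a finite measurable partition of $\sS$.

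\begin{lemma}\label{l:clos}
Let $Y$ be finite, and let $\mathcal C$ be a set of $Y$-valued acts containing all $Y$-valued step acts. Suppose that a $Y$-valued act $f$ lies in $\mathcal C$ whenever $z_{E_n}f\in\mathcal C$ for all $n$, for some $z\in Y$ and some vanishing $(E_n)$. Then $\mathcal C$ contains all $Y$-valued acts. The same holds with streams in place of acts.
\end{lemma}

\begin{proof}
Write $Y=\{y^1,\dots,y^k\}$. We show by induction on $j$ that $f_Dg\in\mathcal C$ whenever $g$ is a $Y$-valued step act, $D\in\sB$ and $f(D)\subseteq\{y^1,\dots,y^j\}$. The case $j=0$ is assumed, and the case $j=k$ gives the lemma.

Fix $f,D,g$ as in case $j-1$. For $B_1,\dots,B_k\in\sB$, put $B=\bigcup_i(B_i\cap\{g=y^i\})$ and consider $f_D(y^j_Bg)$. This act is in $\mathcal C$ if all $B_i$ are in $\mathcal A$. With the other sets fixed, the sets $B_i$ for which it is in $\mathcal C$ form a monotone class. Indeed, along a decreasing sequence the acts arise from the limit act by placing $y^j$ on vanishing sets, and along an increasing sequence by placing $y^i$ on vanishing sets. Apply the monotone class theorem to $B_1,\dots,B_k$ in turn, and then take them all equal. This gives case $j$. The proof for streams is identical.
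\end{proof}

Call a complete and transitive relation that satisfies \MC\ and \ST\ a \emph{stationary order}. Its domain may be $\sF$, $\Fc$, $\Fs$, the set of simple streams, or some $\Sigma(Y)$. The reverse of a stationary order is again one. From now on $\succsim$ is a stationary order.

Write $f^n\to f$ if each strict comparison between $f$ and a fixed act also holds for $f^n$ when $n$ is large. Applying \MC\ to subsequences shows that $z_{E_n}f\to f$ for every vanishing $(E_n)$.

If $f^n\to f$, $g^n\to g$ and $f^n\succsim g^n$ for all $n$, then $f\succsim g$. To see this, suppose $g\succ f$. An act strictly between them would eventually lie strictly between $g^n$ and $f^n$. If there is no such act, then eventually $g^n\succsim g\succ f\succsim f^n$. Both cases give $g^n\succ f^n$, a contradiction.

\begin{lemma}\label{l:te}
Let $y\succ x$. Then $y_{[0,t]}x\sim y_tx$ for all $t\in\sT$, and $t\mapsto y_tx$ is strictly increasing and continuous on $[0,\infty]$. Each $f$ with $y\succsim f\succsim x$ is indifferent to $y_tx$ for exactly one $t\in[0,\infty]$. The symmetric statements hold for the decreasing map $t\mapsto x_ty$.
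\end{lemma}

\begin{proof}
\emph{Step 1. Strict monotonicity.} Let $0<t<\infty$. If $x\succsim y_tx$, then \ST\ gives $x\succsim y_{nt}x$ for all $n$. But $y_{nt}x=x_{[nt,\infty)}y\to y$. So $y_tx\succ x$, and \ST\ yields $y\succ y_{r+t}x\succ y_rx$ for all $r\in\sT$.

\emph{Step 2. The stream $c=y_{\{0\}}x$ is indifferent to $x$.} Since $y_{1/n}x=y_{(0,1/n)}c\to c$, we have $y\succsim c\succsim x$. Suppose $c\succ x$. If $x_rc\succsim c$ for some $r>0$, then $x_{nr}y\succsim x_{nr}c\succsim c$ for all $n$, contrary to $x_{nr}y\to x$. So $c\succ x_rc$ for all $r>0$. By \ST, $x_tc\succ x_1c\succ x$ for all $t<1$.

Let $t_n$ increase strictly to $1$, and put $D_n=\{t_k:k\geq n\}$ and $a^{n,m}=y_{\{t_n,\dots,t_m\}}x$. Passing from $a^{n,m}$ to $a^{n,m+1}$ replaces the continuation $x$ at date $t_{m+1}$ by $c$. Hence $a^{n,m}\succsim a^{n,n}=x_{t_n}c\succ x_1c$. As $m\to\infty$, we have $a^{n,m}=x_{D_{m+1}}(y_{D_n}x)\to y_{D_n}x$. Thus $y_{D_n}x\succsim x_1c\succ x$ for all $n$. This is impossible, because $(D_n)$ is vanishing.

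\emph{Step 3. Continuity.} By Step 2, $y_{[0,t]}x=y_tc\sim y_tx$. If $t_n\downarrow t$ strictly, then $y_{t_n}x=y_{(t,t_n)}(y_{[0,t]}x)\to y_{[0,t]}x$. If $t_n\uparrow t\le\infty$, then $y_{t_n}x=x_{[t_n,t)}(y_tx)\to y_tx$. Finally, $\{t:y_tx\succ f\}$ and $\{t:f\succ y_tx\}$ are disjoint open proper subsets of $[0,\infty]$, so they do not cover it.
\end{proof}

Write $[a]$ for the indifference class of a stream. By \ST, the formula $\Phi^z_t[a]=[z_ta]$ defines a strictly increasing map on classes. It fixes $[z]$, and $\Phi^z_{r+t}=\Phi^z_r\Phi^z_t$.

\begin{lemma}\label{l:flow}
Let $Y$ be finite, with a best element $y$ and a worst element $x$.
\begin{enumerate}
\item[(i)] Every $a\in\Sigma(Y)$ satisfies $y\succsim a\succsim x$. If $y\succ x$, the set $J$ of classes of $\Sigma(Y)$ is order isomorphic to $[0,1]$.
\item[(ii)] For $z\in Y$, the map $\Phi^z_t$ is continuous on $J$. If $v\ne[z]$, then $t\mapsto\Phi^z_tv$ is continuous, strictly monotone, and tends to $[z]$.
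\item[(iii)] For all $v,v'\in J$, there are $z,z'\in Y$ and $t\in\sT$ with $\Phi^z_tv=\Phi^{z'}_tv'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $y\succsim z_ty$ for $z\in Y$. This follows from Lemma \ref{l:te} if $y\succ z$, and from $z_ty\sim z_tz=z$ if $y\sim z$. Likewise $z_tx\succsim x$. So $y\succsim a\succsim x$ implies $y\succsim z_ta\succsim x$. The bounds therefore hold for step streams, and by Lemma \ref{l:clos} on all of $\Sigma(Y)$. Lemma \ref{l:te} gives the isomorphism.

(ii) If $z\succ x$, the classes from $[x]$ to $[z]$ are parametrized homeomorphically by $r\mapsto[z_rx]$, $r\in[0,\infty]$. In this parameter $\Phi^z_t$ is $r\mapsto r+t$. Above $[z]$, use $[z_ry]$.

(iii) Assume $v<v'$. As $t$ grows, $\Phi^y_tv$ moves continuously from $v$ towards $[y]$, and $\Phi^x_tv'$ from $v'$ towards $[x]$. They meet at some finite $t$.
\end{proof}

\section{Discounting}\label{a:disc}

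This appendix establishes the following property.
\begin{enumerate}
\item[(D)] For some $\lambda>0$ and $u:\sX\to\R$, the functional $U(a)=\int u\circ a\,d\eps_\lambda$ represents $\succsim$ on step streams.
\end{enumerate}
Fix outcomes $y^*\succ x^*$ and normalize $u(y^*)=1$, $u(x^*)=0$. Then $\lambda$ is determined by the date $t$ at which $y^*_tx^*\sim x^*_ty^*$, since there $e^{-\lambda t}=1/2$. Each $u(z)$ is determined by the time equivalent of the middle one of $x^*,y^*,z$ in terms of the other two. By this uniqueness, it is enough to prove (D) for the step streams in $\Sigma(Y)$, for each finite $Y\supseteq\{x^*,y^*\}$.

\begin{lemma}\label{l:cond}
Assume \WD\ or \SSep. For $E\in\sB_\sS$ and simple streams $a,a',b$, whether $a_Eb\succsim a'_Eb$ holds does not depend on $b$. The relation $a\succsim_Ea'$ defined in this way is a stationary order.
\end{lemma}

\begin{proof}
Under \SSep\ the first claim is immediate. Assume \WD, and write $(a,b)$ for $a_Eb$. Given $b,b'$, Lemma \ref{l:flow}(iii) provides $z,z',t$ with $z_tb\sim z'_tb'$. By \ST, \WD\ and \ST\ again,
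\begin{align*}
(a,b)\succsim(a',b)\ &\iff\ (z_ta,z_tb)\succsim(z_ta',z_tb)\\
&\iff\ (z_ta,z'_tb')\succsim(z_ta',z'_tb')\ \iff\ (a,b')\succsim(a',b').
\end{align*}
The relation $\succsim_E$ inherits \ST\ because $h_t(a_Eb)=(h_ta)_E(h_tb)$. It inherits \MC\ through the sets $E\times A_n$.
\end{proof}

We use the two-factor theorem on additive representations (Debreu, 1960; Wakker, 1989, Theorem III.4.1) in the following form. Let a complete, transitive and continuous relation on a product of two nondegenerate compact intervals be strictly increasing in each coordinate. Suppose it satisfies the Reidemeister condition, of which the hexagon condition is a special case:
\begin{equation}\label{e:reid}
(p,q)\sim(v,w),\quad(p',q)\sim(v',w),\quad(p,q')\sim(v,w')\quad\Longrightarrow\quad(p',q')\sim(v',w').
\end{equation}
Then it is represented by a sum of continuous functions of the two coordinates. These functions are unique up to additive constants and one common positive factor.

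\begin{prop}\label{p:core}
Assume \WD\ or \SSep. Let $y^*\succ y^*_Ex^*\succ x^*$, and let $Y\supseteq\{x^*,y^*\}$ be finite. There are $\lambda>0$ and $u_1,u_2:Y\to\R$ such that the acts $a_Eb$, with $a,b$ step streams in $\Sigma(Y)$, are ranked by
\[\int u_1\circ a\,d\eps_\lambda+\int u_2\circ b\,d\eps_\lambda.\]
In particular, (D) holds if some event is uncertain.
\end{prop}

\begin{proof}
\emph{Step 1. A continuous order on a rectangle.} We have $y^*\succ_Ex^*$ and $y^*\succ_{E^c}x^*$. By Lemma \ref{l:flow}, the classes of $\Sigma(Y)$ under $\succsim_E$ and under $\succsim_{E^c}$ form nondegenerate compact intervals $J_1$ and $J_2$. Each carries its own maps $\Phi^z_t$. Through the acts $a_Eb$, the preference induces an order on $J_1\times J_2$ that is strictly increasing in each coordinate.

This order is continuous in each coordinate separately. For the first, parametrize $J_1$ by $t\mapsto y_tx$, with $y$ and $x$ best and worst for $\succsim_E$. Then repeat Step 3 of Lemma \ref{l:te} with the sets $E\times(t,t_n)$ and $E\times[t_n,t)$, using $y_{[0,t]}x\sim_Ey_tx$. The second coordinate is symmetric. A point strictly preferred to another thus remains so when its coordinates are lowered slightly, one after the other, wherever they are not minimal. By monotonicity, strict upper contour sets are open. So are strict lower contour sets.

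\emph{Step 2. Cancellation.} By \ST\ with initial segment $z_Ez'$, each map
\begin{equation}\label{e:aut}
(p,q)\ \mapsto\ (\Phi^z_tp,\ \Phi^{z'}_tq),\qquad z,z'\in Y,\ t\in\sT,
\end{equation}
preserves both indifference and strict preference. Assume the three premises of \eqref{e:reid}. By Lemma \ref{l:flow}(iii), there are maps $P=\Phi^z_t$ and $P'=\Phi^{z'}_t$ on $J_1$ with $Pp=P'p'$. Let $Q=\Phi^z_t$ on $J_2$. The first two premises give
\[(Pv,Qw)\ \sim\ (Pp,Qq)\ =\ (P'p',Qq)\ \sim\ (P'v',Qw).\]
Hence $Pv=P'v'$. The third premise now gives
\[(P'p',Qq')\ =\ (Pp,Qq')\ \sim\ (Pv,Qw')\ =\ (P'v',Qw'),\]
and therefore $(p',q')\sim(v',w')$.

\emph{Step 3. The discount rate.} By the additive representation theorem, we may choose real coordinates on $J_1$ and $J_2$ in which the order is represented by $p+q$. By \eqref{e:aut}, $\Phi^z_tp+\Phi^{z'}_tq$ is another continuous additive representation. So $\Phi^z_t$ on $J_1$ and $\Phi^{z'}_t$ on $J_2$ are affine with the same positive slope. Since $z$ and $z'$ vary independently, this slope $\alpha(t)$ depends only on $t$.

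We have $\alpha(r+t)=\alpha(r)\alpha(t)$, and $\alpha(t)<1$ for $t>0$ by Lemma \ref{l:flow}(ii). Thus $\alpha(t)=e^{-\lambda t}$ with $\lambda>0$. If $u_i(z)$ is the coordinate of $[z]$ in $J_i$, then
\[\Phi^z_tv\ =\ (1-e^{-\lambda t})\,u_i(z)+e^{-\lambda t}v\qquad(v\in J_i).\]
By induction, a step stream $a$ has coordinate $\int u_i\circ a\,d\eps_\lambda$ in $J_i$. Taking $a=b$ gives (D), with $u$ a normalization of $u_1+u_2$.
\end{proof}

The next proposition covers the other hypothesis of Theorem \ref{t:main}. Its first step follows Appendix A of BV, with Lemmas \ref{l:te} and \ref{l:flow} replacing their monotonicity axiom. Its second step uses exchanges in the manner of Machina and Schmeidler (1992).

\begin{prop}\label{p:sep}
\TSep\ implies (D).
\end{prop}

\begin{proof}
\emph{Step 1. Two outcomes.} For $y\succ x$, write $A\trianglerighteq B$ if $y_Ax\succsim y_Bx$. By \TSep, this does not depend on $x,y$ and is equivalent to $A\setminus B\trianglerighteq B\setminus A$. With Lemma \ref{l:flow}(i), this makes $\trianglerighteq$ a qualitative probability on $\sB_\sT$. It is monotonely continuous: if $A_n\uparrow A$ and $B\trianglerighteq A_n$ for all $n$, then $B\trianglerighteq A$. By Lemma \ref{l:te}, singletons are equivalent to $\varnothing$, so $t\mapsto y_{A\cap[0,t)}x$ is continuous on $[0,\infty]$. Hence each $A\triangleright\varnothing$ has a subset $B$ with $A\triangleright B\triangleright\varnothing$; that is, there are no atoms.

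By Villegas (1964, Section 4, Theorem 3), a monotonely continuous atomless qualitative probability on a $\sigma$-algebra is represented by a unique countably additive probability $\eps$. By \ST, $A\mapsto\eps(t+A)/\eps[t,\infty)$ also represents $\trianglerighteq$. So $\eps[t+r,\infty)=\eps[t,\infty)\,\eps[r,\infty)>0$, and $\eps=\eps_\lambda$ for some $\lambda>0$.

\emph{Step 2. Finitely many outcomes.} Let $y\succ x$ be best and worst in $Y$. Put $u(z)=\eps_\lambda(A)$, where $z\sim y_Ax$. We show that each step stream in $\Sigma(Y)$ is indifferent to an $\{x,y\}$-valued stream with the same value of $U$. By induction and \ST, it suffices to treat $b=z_t(y_rx)$ with $0<t<\infty$.

If $z\sim x$, then $b\sim z_t(y_rz)\sim y_qz\sim y_qx$, where $\eps_\lambda[0,q)=\eps_\lambda[t,t+r)=U(b)$. The case $z\sim y$ is symmetric, after replacing $y_rx$ by an indifferent stream $x_{r'}y$.

Otherwise, choose $q$ with $\eps_\lambda[q,\infty)=\eps_\lambda[0,t)$. The sets $\{b=z\}\cap[0,q)$ and $\{b\ne z\}\cap[q,\infty)$ have equal measure. By \TSep, exchanging two non-indifferent outcomes between sets of equal measure preserves indifference. At most two such exchanges turn $b$ into $h_qz$, with $h$ taking values in $\{x,y\}$. Finally $h_qz\sim h_q(y_Ax)$. None of these operations changes $U$.
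\end{proof}

\section{Probability and representation}\label{a:rep}

In this appendix we assume that (D) holds and that \WD\ holds among step acts. The first step below is the argument of Anscombe and Aumann (1963), with delay serving as mixture as in BV.

\begin{prop}\label{p:simple}
There is a countably additive probability $\mu$ such that $(\lambda,u,\mu)$ is a DSEU representation on $\Fs$.
\end{prop}

\begin{proof}
\emph{Step 1. Step acts.} Define $\mu(E)=1-e^{-\lambda t}$, where $y^*_Ex^*\sim y^*_tx^*$. Fix a finite $Y\supseteq\{x^*,y^*\}$ with best and worst elements $y,x$, and a partition of $\sS$ into nonempty events $E_1,\dots,E_k$. Consider the acts that yield one step stream of $\Sigma(Y)$ on each $E_i$. The \emph{profile} of such an act lists the values of $U$ on these streams. Profiles fill the cube $[u(x),u(y)]^k\supseteq[0,1]^k$.

By dominance and Lemma \ref{l:te}, an act with profile $p$ is indifferent to a unique $y_tx$, and $I(p)=U(y_tx)$ depends only on $p$. The function $I$ is monotone and $I(\gamma\mathbf 1)=\gamma$. Given a profile $q$ and $\alpha=e^{-\lambda t}\in(0,1)$, choose on each $E_i$ a switching date from $y$ to $x$ within $[0,t]$. This gives an initial segment of length $t$ that turns every profile $p$ into $\alpha p+(1-\alpha)q$. So, by \ST, $I(\alpha p+(1-\alpha)q)$ depends on $p$ only through $I(p)$. Applying this with weights $\alpha$ and $1-\alpha$,
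\[I(\alpha p+(1-\alpha)q)\ =\ I(\alpha I(p)\mathbf 1+(1-\alpha)q)\ =\ \alpha I(p)+(1-\alpha)I(q).\]
Since $I(0)=0$, the function $I$ is linear. At the indicator of a union of cells $E$, its value is $\mu(E)$. Hence $\mu$ is a finitely additive probability and $I(p)=\sum_i\mu(E_i)p_i$. If $(E_n)$ is a vanishing sequence of events, then $y^*_{E_n}x^*\to x^*$, so $\mu(E_n)\to0$. Thus $\mu$ is countably additive.

\emph{Step 2. Simple acts.} For a $Y$-valued act $f$, define $t(f)\in[0,\infty]$ by $U(y_{t(f)}x)=V(f)$. By Step 1, $f\sim y_{t(f)}x$ for step acts. If $(E_n)$ is vanishing in $\sB$ and $z\in Y$, then $z_{E_n}f\to f$ and $t(z_{E_n}f)\to t(f)$. Lemmas \ref{l:te} and \ref{l:clos} extend the indifference to all $Y$-valued acts. So $V$ represents $\succsim$ on $\Fs$.
\end{proof}

Call $\succsim$ \emph{pointwise monotone} if $f\succsim g$ whenever $f(s,t)\succsim g(s,t)$ for all $(s,t)$.

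\begin{prop}\label{p:ext}
If the domain contains $\Fc$, then $u$ is bounded and $V$ represents $\succsim$ on $\Fc$. If the domain is $\sF$, and $\succsim$ is pointwise monotone and satisfies \TMeas, then $u$ is also measurable and $V$ represents $\succsim$ on $\sF$.
\end{prop}

\begin{proof}
\emph{Step 1. Boundedness.} Suppose $u$ is unbounded above. Let $0=t_0<t_1<\cdots$ increase to $1$. Choose a stream $h\in\Fc$ that equals, on each $[t_{n-1},t_n)$, an outcome of utility at least $1/\eps_\lambda[t_{n-1},t_n)$. For $y\succ x$, \ST\ gives $f=h_1y\succ h_1x=g$. Put $A_n=[t_n,1)$. By \MC, $x_{A_N}f\succ g$ for some $N$, and then $x_{A_N}f\succ x_{A_n}g$ for all large $n$. These acts are simple and $V(x_{A_n}g)\to\infty$, a contradiction. The lower bound is symmetric.

\emph{Step 2. A criterion.} It suffices to show that each act $f$ under consideration is indifferent to a simple act of value $V(f)$. When $\inf u<V(f)<\sup u$, this follows from the property
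\begin{equation}\label{e:crit}
V(h)>V(f)\Rightarrow h\succsim f\quad\text{and}\quad V(h)<V(f)\Rightarrow f\succsim h,\qquad\text{for all }h\in\Fs.
\end{equation}
Indeed, choose $y\succ x$ and $0<t<\infty$ with $V(y_tx)=V(f)$. Apply \eqref{e:crit} to $h=y_rx$ and let $r$ tend to $t$ from each side. In the remaining, \emph{extreme}, case, $V(f)$ equals $\inf u$ or $\sup u$. Then $u\circ f=u(z)$ almost everywhere for some outcome $z$, and we must show $f\sim z$.

\emph{Step 3. Countably many outcomes.} Let $f\in\Fc$, enumerate its range, and let $E_n$ be the set where $f$ takes none of its first $n$ values. For any $z$, the acts $z_{E_n}f$ are simple and tend to $f$, and their values tend to $V(f)$. This gives \eqref{e:crit}. In the extreme case, take $z$ as in Step 2. Then $z_{E_n}f\sim z$ for all $n$, so $f\sim z$.

\emph{Step 4. All acts.} For $\inf u<\gamma<\sup u$, take a step stream $a$ with $U(a)=\gamma$. Then $\{u>\gamma\}=\{x:x\succ a\}\in\sB_\sX$, so $u$ is measurable.

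Let $f\in\sF$ and $\eta>0$. In each set $u(\sX)\cap[k\eta,(k+1)\eta)$, $k\in\mathbb Z$, choose a countable cofinal and coinitial subset. List one outcome for each chosen value. At each $(s,t)$, let $f^+$ be the first listed outcome with utility in $[u\circ f,u\circ f+\eta)$, and $f^-$ the first with utility in $(u\circ f-\eta,u\circ f]$. Then $f^\pm\in\Fc$, $f^+\succsim f\succsim f^-$ and $|V(f^\pm)-V(f)|\le\eta$. Taking $\eta$ small and using Step 3 gives \eqref{e:crit}. In the extreme case, put $z$ first in the list. Then $f^\pm=z$ almost everywhere, so $f^\pm\sim z$ and $f\sim z$.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:time}}\label{a:pf}

\emph{Sufficiency in Theorem \ref{t:main}.} Proposition \ref{p:core} or \ref{p:sep} gives (D). Propositions \ref{p:simple} and \ref{p:ext} then give both parts. In part (b), pointwise monotonicity follows from \TMon\ and \WD.

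\emph{Sufficiency in Theorem \ref{t:time}.} Again (D) holds. Pointwise monotonicity follows from \SMon\ and \TD. To apply Appendix \ref{a:rep}, it remains to prove \WD\ among step acts. By \SSep, we can change a step act on one cell of a partition at a time. So it is enough to show that $a\succsim b$ implies $a\succsim_Eb$, for step streams $a,b$ and $E\in\sB_\sS$.

By Lemma \ref{l:te} and \SI, there is one $t_E\in[0,\infty]$ such that $y_Ex\sim y_{t_E}x$ for all $y\succ x$. If $t_E=0$, any two outcomes that $\succsim$ ranks strictly are indifferent under $\succsim_E$. Hence all outcomes are indifferent under $\succsim_E$, and by Lemma \ref{l:flow}(i) so are all simple streams. If $t_E=\infty$, the same applies to $E^c$. Then $a_Ec\sim a$ for all simple streams $a,c$, and $\succsim_E$ agrees with $\succsim$.

If $0<t_E<\infty$, apply Proposition \ref{p:core} with $Y$ containing the ranges of $a$ and $b$. Put $m=1-e^{-\lambda t_E}>0$. The indifference $y_Ex\sim y_{t_E}x$ says that $u_1-m(u_1+u_2)$ takes the same value at $x$ and $y$. This holds for all $y\succ x$ in $Y$, so that function is constant on $Y$. Hence $\succsim_E$ and $\succsim$ rank $a$ and $b$ in the same way.

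\emph{Necessity and uniqueness.} Under a DSEU representation, $V(h_tf)-e^{-\lambda t}V(f)$ does not depend on $f$, which gives \ST. Dominated convergence gives \MC. Fubini's theorem and the monotonicity and additivity of the integral give the dominance, monotonicity and separability axioms. Measurability of $u$ gives \TMeas. For $y\succ x$, we have $y_Ex\succsim y_tx$ exactly when $\mu(E)\ge1-e^{-\lambda t}$. This gives \SI, and determines $\mu$ once $\lambda$ is known. The uniqueness of $\lambda$ and $u$ was shown at the start of Appendix \ref{a:disc}.\hfill$\Box$

\section{Recursive utility and proof of Theorem \ref{t:rec}}\label{a:rec}

In the four lemmas below, $\succsim$ is a nontrivial stationary order on simple streams that satisfies \TMon. Let $J$ be its set of indifference classes, and let $J^\circ$ be $J$ without its least and greatest elements, if any. These elements are called \emph{endpoints}. By Lemma \ref{l:flow}, $J$ is the union of the compact intervals between classes of outcomes.

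For a simple stream $a$ and $r\le t$, put
\[v_a(t)=[a(t+\cdot)],\qquad \Phi^a_{r,t}[b]=\big[a(r+\cdot)_{t-r}\,b\big].\]
Thus $v_a(r)=\Phi^a_{r,t}v_a(t)$. The map $\Phi^a_{r,t}$ is strictly increasing by \ST. It is continuous, because Step 3 of Lemma \ref{l:te} is unaffected by a fixed initial segment. If the values of $a$ on $[r,t)$ lie between $x$ and $y$, then \TMon\ gives
\begin{equation}\label{e:sand}
\Phi^x_{t-r}\ \le\ \Phi^a_{r,t}\ \le\ \Phi^y_{t-r}.
\end{equation}

For an outcome $z$ and a compact interval $K\subseteq J$ not containing $[z]$, let $\tau_z(K)$ be the time that $\Phi^z$ takes to carry one end of $K$ to the other. In the parameter used in Lemma \ref{l:flow}(ii), this is the length of $K$. Consequently each nonempty side of $[z]$, and hence $J$ itself, is order isomorphic to a real interval. Moreover, $\tau_z$ extends to a nonatomic, locally finite measure with full support on $J\setminus\{[z]\}$. We call it the \emph{clock} of $z$.

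\begin{lemma}\label{l:speed}
Let $K=[p,q]$ with $[x]<p<q<[y]$. Then $C^{-1}\tau_x\le\tau_y\le C\tau_x$ on $K$ for some constant $C$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the second inequality. Put $L=\tau_y(K)+1$. For a Borel set $B\subseteq[0,L)$, let $H(B)=\Phi^a_{0,L}p$, where $a=x_By$. Then $H$ is nonincreasing in $B$, and by \MC\ it is continuous along monotone sequences. Also $H(\varnothing)>q$.

\emph{Step 1. Small sets with a large effect.} Suppose the inequality fails for every $C$. Then there are nondegenerate intervals $K_n=[p_n,q_n]\subseteq K$ with $\tau_x(K_n)\le2^{-n}\tau_y(K_n)$. Fill $[0,L)$ from right to left, alternating blocks of $y$ of length $\tau_y(K_n)$ and blocks of $x$ of length $\tau_x(K_n)$. Begin with $y$, and truncate the last block. Let $B_n$ be the union of the blocks of $x$, so that $|B_n|\le2^{-n}L$. A block of $y$ carries values $\le p_n$ to values $\le q_n$, and a full block of $x$ carries them back to values $\le p_n$. Hence $H(B_n)\le q$.

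\emph{Step 2. Making the sets decrease.} The set $N=\limsup B_n$ satisfies $H(N)=\lim_nH(\bigcup_{k\ge n}B_k)\le q$. Fix $q'$ with $q<q'<H(\varnothing)$. Since $N\subseteq\bigcup_{k\ge n}B_k$ for each $n$, continuity along increasing sequences lets us choose $k_1,k_2,\dots$ successively so that
\[A_n=\bigcap_{i\le n}(B_i\cup\dots\cup B_{k_i})\quad\text{satisfies}\quad H(N\cap A_n)<q'.\]
The sets $A_n$ decrease, each is a finite union of intervals $[r,t)$, and $|A_n|\to0$. Moreover $H(A_n)<q'$.

\emph{Step 3. A contradiction.} All values met in computing $H(A_n)$ lie in $K'=[\Phi^x_Lp,\Phi^y_Lp]$, which is strictly between $[x]$ and $[y]$. Let $\omega(\delta)$ be the largest $\tau_y$-length of a subinterval of $K'$ whose $\tau_x$-length is at most $\delta$. By compactness, $\omega(\delta)\to0$ as $\delta\to0$.

Let $A_k$ have $j_k$ components, and let $n\ge k$. Follow the computation of $H(A_n)$, measuring progress by $\tau_y$. The periods outside $A_k$ contribute $L-|A_k|$. Each component of $A_k$ lowers the value by a $\tau_x$-length of at most $|A_n|$, since blocks of $y$ only raise it. So the signed $\tau_y$-distance from $p$ to $H(A_n)$ is at least
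\[L-|A_k|-j_k\,\omega(|A_n|).\]
Let $n\to\infty$, and then $k\to\infty$. We obtain $H(A_n)\to\Phi^y_Lp=H(\varnothing)$, contrary to Step 2.
\end{proof}

Write $J_z=J^\circ\setminus\{[z]\}$.

\begin{lemma}\label{l:scale}
One can identify $J$ with a bounded real interval and find a generator $G$ with the following properties for each $z$. The function $G(z,\cdot)$ is bounded, and $G(z,v)$ has the sign of $[z]-v$. Its reciprocal is bounded on compact subsets of $J_z$. Finally, $d\tau_z=dv/|G(z,v)|$.
\end{lemma}

\begin{proof}
By \eqref{e:sand}, if $y\succsim z\succsim x$, then
\begin{equation}\label{e:cmp}
\tau_z\ge\tau_y\ \text{ below }[z],\qquad\tau_z\ge\tau_x\ \text{ above }[z].
\end{equation}
Let $K\subseteq J_z$ be a compact interval and $z'$ any outcome. Choose $y\succsim z'\succsim x$ with $K$ strictly between $[x]$ and $[y]$. By Lemma \ref{l:speed}, the clocks $\tau_x,\tau_y,\tau_z$ are within constant factors of each other on $K$. So \eqref{e:cmp}, applied to $z'$, gives a constant $C$ with
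\begin{equation}\label{e:loc}
\tau_z\le C\tau_{z'}\quad\text{on }K\setminus\{[z']\}.
\end{equation}

Choose outcomes $z^1,z^2,\dots$ such that every outcome lies weakly between two of them. Cover $J^\circ$ by a locally finite family of nonoverlapping compact intervals $K_1,K_2,\ldots\subseteq J^\circ$. On $K_j$, let $m$ be a positive multiple of the clock of an outcome whose class lies outside $K_j$. By \eqref{e:loc}, we can take this multiple so small that $m(K_j)\le2^{-j}$ and $m\le\tau_{z^n}$ on $K_j\setminus\{[z^n]\}$ for all $n\le j$.

Then $m\le C_z\tau_z$ on $J\setminus\{[z]\}$ for some constant $C_z$. For $z=z^n$, use \eqref{e:loc} on the finitely many $K_j$ with $j<n$. For other outcomes, use \eqref{e:cmp}. Conversely, \eqref{e:loc} bounds $\tau_z$ by a multiple of $m$ on each compact subset of $J_z$. The measure $m$ is finite and nonatomic and has full support, so its distribution function is a coordinate on $J$. Define $|G(z,\cdot)|$ by the Radon--Nikodym theorem, choosing a version that is positive off $[z]$ and satisfies the stated bounds everywhere. Give it the required sign, and put $G(z,[z])=0$.
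\end{proof}

On each side of $[z]$, let $\theta_z$ be a primitive of $1/G(z,\cdot)$. It is locally bi-Lipschitz on $J_z$, and $\theta_z(\Phi^z_tv)=\theta_z(v)+t$. Also $|\Phi^z_tv-v|\le C_zt$. By \eqref{e:sand}, each $v_a$ is therefore Lipschitz, with a constant that depends only on the range of $a$.

Let $w$ be a Lipschitz map from an interval into a compact subset of $J$. Then $w$ is a solution for $a$ if and only if both of the following hold.
\begin{enumerate}
\item[(S1)] For each $z$, $(\theta_z\circ w)'=-1$ almost everywhere on $\{a=z,\ w\in J_z\}$.
\item[(S2)] At almost every date $t$ at which $w(t)$ is an endpoint, $[a(t)]=w(t)$.
\end{enumerate}
To see this, recall that a Lipschitz function has derivative zero almost everywhere on the preimage of a null set. Consider dates with $a=z$. Let $Z\subseteq J_z$ be the null set on which $\theta_z'=1/G(z,\cdot)$ fails. Where $w\in J_z\setminus Z$, the chain rule makes the differential equation equivalent to the equation in (S1). Where $w\in Z$, both equations fail almost everywhere, since $w'=(\theta_z\circ w)'=0$. Where $w\notin J_z$, we have $w'=0$ almost everywhere, so the differential equation reduces to $w=[z]$.

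\begin{lemma}\label{l:sol}
If $a^n$ converges in measure to $a$, then $[a^n]\to[a]$. For each simple stream $a$, the function $v_a$ is a solution.
\end{lemma}

\begin{proof}
\emph{Step 1. $v_a$ satisfies (S1).} This is clear for step streams. Suppose it holds for each $a^n=z'_{A_n}a$, with $(A_n)$ vanishing. By \MC, $v_{a^n}\to v_a$ pointwise. The convergence is locally uniform, by the common Lipschitz bound. On a compact interval where $v_a\in J_z$, the functions $\theta_z\circ v_{a^n}$ are eventually equi-Lipschitz and converge uniformly to $\theta_z\circ v_a$. So their derivatives converge weak$^*$ in $L^\infty$. For $n\geq k$ these derivatives equal $-1$ almost everywhere on $\{a=z\}\setminus A_k$. Hence (S1) holds for $v_a$. Now apply Lemma \ref{l:clos}.

\emph{Step 2. If $a=z$ almost everywhere on $[r,t)$, then $\Phi^a_{r,t}=\Phi^z_{t-r}$.} Let $v\in J_z$. By Step 1, $r'\mapsto\Phi^a_{r',t}v$ satisfies (S1) on $[r,t]$. Going backward from $t$, it therefore equals $\Phi^z_{t-r'}v$ for as long as it stays in $J_z$. The latter path remains in a compact subset of $J_z$, so the two agree on $[r,t]$. Since $J_z$ is dense in $J$, continuity in $v$ completes the step.

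\emph{Step 3. Null sets do not matter.} Let $N$ be a Borel null set. Enlarging it, we may assume $N=\bigcap_kO_k$, with $O_k$ decreasing, open in $\sT$ and of finite measure. Fix $z$ and put $b^k=z_{O_k\setminus N}a$. Enumerate the components of $O_k$, and let $R_j$ be the union of all but the first $j$. The streams $z_{R_j}b^k$ and $z_{O_k}a$ differ only on the first $j$ components, where both equal $z$ almost everywhere. By Step 2 they are indifferent. Letting $j\to\infty$ gives $b^k\sim z_{O_k}a$.

Now $(O_k\setminus N)$ is vanishing. So $b^k\to a$ and $z_{O_k}a=z_{O_k\setminus N}(z_Na)\to z_Na$. Hence $a\sim z_Na$, and simple streams that agree almost everywhere are indifferent.

\emph{Step 4. Continuity in measure.} Every subsequence of $(a^n)$ has a further subsequence along which $D_n=\bigcup_{k\ge n}\{a^k\ne a\}$ decreases to a null set $N$. Let $y$ and $x$ be best and worst among the outcomes involved. Then $y_{D_n}a\succsim a^n\succsim x_{D_n}a$. The bounds tend to $y_Na$ and $x_Na$, and both are indifferent to $a$.

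\emph{Step 5. $v_a$ satisfies (S2).} Suppose that $J$ has a greatest element $[y]$, that $y\succ z$, and that $\{a=z,\ v_a=[y]\}$ has positive measure. Take a density point $t$ in this set. For $\delta>0$,
\[[y]\ =\ \Phi^a_{t,t+\delta}v_a(t+\delta)\ \le\ \Phi^a_{t,t+\delta}[y]\ \le\ [y].\]
Repeat the piece of $a$ on $[t,t+1/n)$ exactly $n^2$ times, and continue with $y$. The resulting streams are indifferent to $y$ and converge in measure to $z$. This contradicts Step 4. A least element is treated symmetrically.
\end{proof}

\begin{lemma}\label{l:uniq}
Every solution $w$ for a simple stream $a$ on $[r,t]$ satisfies $w(r)=\Phi^a_{r,t}w(t)$. Consequently $G$ is well posed and $U_G(a)=[a]$.
\end{lemma}

\begin{proof}
We may take $r=0<t$. In Steps 1 and 2, assume that $w$ takes its values in $J^\circ$.

\emph{Step 1. Local errors.} Divide $[0,t)$ into $n$ intervals $[t_i,t_{i+1})$ of length $\delta=t/n$. Let $z^i$ be an outcome that $a$ takes on a largest part of the $i$th interval. Put
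\[e_i=\big|w(t_i)-\Phi^{z^i}_\delta w(t_{i+1})\big|.\]
The ratios $e_i/\delta$ are uniformly bounded. Almost every date $t'$ is a density point of $\{a=z\}$, where $z=a(t')$. For the interval containing such a date, $z^i=z$ when $n$ is large.

If $w(t')\ne[z]$, then (S1) gives $\theta_z(w(t_i))-\theta_z(w(t_{i+1}))=\delta+o(\delta)$, so $e_i=o(\delta)$. If $w(t')=[z]$, we may assume $w'(t')=0$. Then $w(t_i)$, $w(t_{i+1})$ and $\Phi^z_\delta w(t_{i+1})$ are all within $o(\delta)$ of $[z]$, and again $e_i=o(\delta)$. By dominated convergence, $\sum_ie_i\to0$.

\emph{Step 2. Correcting the errors.} Choose $x,y$ such that a compact neighborhood of the range of $w$ lies strictly between $[x]$ and $[y]$. For large $n$, a block of $x$ or of $y$ carries $\Phi^{z^i}_\delta w(t_{i+1})$ exactly to $w(t_i)$. Its length is at most $Ce_i$, with $C$ independent of $i$ and $n$. Fix a step stream $d$ with $[d]=w(t)$. Form $b^n$ by concatenating, for $i=0,\dots,n-1$, the $i$th correcting block and a block of $z^i$ of length $\delta$, and then continuing with $d$. By construction, $[b^n]=w(0)$.

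We claim that $b^n$ converges in measure to $b=a_td$. Let $\sigma_n$ send each date to its position after the correcting blocks have been inserted. It is an increasing piecewise translation. It moves dates by at most $C\sum_i e_i$, and its image omits a set of at most that measure. By Step 1, $b^n\circ\sigma_n$ converges in measure to $b$. So does $b\circ\sigma_n$: this is clear for step streams, and follows in general by approximation, because $|\sigma_n^{-1}(A)|\le|A|$. The claim follows, since $\sigma_n$ preserves the measure of sets. Lemma \ref{l:sol} now gives $w(0)=[b]=\Phi^a_{0,t}w(t)$.

\emph{Step 3. Endpoints.} The map $(r',t',v)\mapsto\Phi^a_{r',t'}v$ is jointly continuous. This follows from Lemma \ref{l:sol}, on representing $v$ by a time equivalent and using the continuity of translations in measure.

Let $(\alpha,\beta)$ be a component of $\{t'\in(0,t):w(t')\in J^\circ\}$. By Step 2 and continuity, $w(r')=\Phi^a_{r',t'}w(t')$ whenever $\alpha\le r'\le t'\le\beta$. A strictly increasing self-map of $J$ sends $J^\circ$ into $J^\circ$. So $w(\alpha)\in J^\circ$, which forces $\alpha=0$. Thus there is at most one component; put $\beta=0$ if there is none. If $\beta<t$, then $w$ equals one endpoint throughout $[\beta,t]$. By (S2), \eqref{e:sand} and the irrelevance of null sets, $\Phi^a_{\beta,t}$ fixes this endpoint. In all cases $w(0)=\Phi^a_{0,t}w(t)$.

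\emph{Step 4. Well-posedness.} Property (W2) follows because the maps $\Phi^a_{r,t}$ are injective. Let $w$ be a solution on $\sT$. Its values lie between some $[x]$ and $[y]$, so $[a_tx]\le w(0)\le[a_ty]$ for every $t$. Both bounds tend to $[a]$ by \MC. Hence $w(0)=v_a(0)$, and $w=v_a$ by (W2). With Lemma \ref{l:sol}, this proves (W1) and (W3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rec}]
Assume the axioms. If some event is uncertain, Propositions \ref{p:core} and \ref{p:simple} give (i). In Steps 1 and 2, suppose that none is.

\emph{Step 1. Negligible events.} Call $E$ \emph{negligible} if all simple streams are indifferent under $\succsim_E$. If $E$ is not negligible, then $\succsim_E$ equals $\succsim$ on simple streams. Indeed, $a\succsim b$ implies $a\succsim_Eb$ by \WD. If $a\succ b$, choose outcomes $y,x$ that bound $a$, $b$ and some pair that $\succsim_E$ ranks strictly. Then $y\succ_Ex$, and $a\sim y_tx$, $b\sim y_rx$ with $t>r$. Lemma \ref{l:te}, applied to $\succsim_E$, gives $a\succ_Eb$.

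It follows that exactly one of $E,E^c$ is negligible. If both were, all outcomes would be indifferent. If neither were, $E$ would be uncertain. By \WD, an event contained in a negligible one is negligible.

Now let $E,F$ be disjoint and negligible, let $y\succ x$, and put $h=y_Fx$. From $y_Ex\sim x$ we get
\[h_1(y_Ex)\ \sim\ h_1x\ =\ (y_1x)_Fx\ \sim\ x.\]
The act on the left yields $x_1y$ on $E$, $y_1x$ on $F$, and $x$ elsewhere. Let $a$ be the worse of the first two streams. Then $a\succ x$, while $x\succsim a_{E\cup F}x$ by \WD. So $E\cup F$ is negligible.

\emph{Step 2. The representation.} Put $\mu(E)=0$ if $E$ is negligible, and $\mu(E)=1$ otherwise. By Step 1, $\mu$ is finitely additive. If $(E_n)$ is vanishing and $y\succ x$, then eventually $y\succ y_{E_n}x$, so $E_n^c$ is not negligible and $\mu(E_n)=0$. Thus $\mu$ is countably additive.

A simple act $f$ agrees with $f^\mu$ outside a negligible event $E$. If $y$ and $x$ are its best and worst outcomes, then $y_Ef^\mu\succsim f\succsim x_Ef^\mu$. Both bounds are indifferent to $f^\mu$. So $f\sim f^\mu$, and Lemma \ref{l:uniq} gives (ii).

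\emph{Step 3. Necessity.} Case (i) is handled as in Appendix \ref{a:pf}. Assume (ii). By (W1), the solution for a stream $h_ta$ takes the value $U_G(a)$ at date $t$. By (W2), the solutions for $h_ta$ and $h_tb$ either coincide on $[0,t]$ or never meet there. So their difference has the same sign at $0$ as at $t$. Since $(h_tf)^\mu=(h^\mu)_tf^\mu$, this gives \ST. If $(E_n)$ is vanishing, then $(x_{E_n}f)^\mu$ converges in measure to $f^\mu$, so (W3) gives \MC. Finally, given $f$ and $g$, some state $s$ satisfies both $f(s,\cdot)=f^\mu$ and $g(s,\cdot)=g^\mu$. This gives \WD.
\end{proof}

\section*{References}
{\footnotesize\setlength{\parskip}{3pt}

Anscombe, F.J., Aumann, R.J., 1963. A definition of subjective probability. \emph{Annals of Mathematical Statistics} 34, 199--205.

Bastianello, L., Faro, J.H., 2023. Choquet expected discounted utility. \emph{Economic Theory} 75, 1071--1098.

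Bastianello, L., Vergopoulos, V., 2024. Discounted subjective expected utility in continuous time. arXiv:2403.15319. Published in \emph{Journal of Mathematical Economics} (2026), article 103264. References in the text are to the arXiv version.

Bommier, A., Kochov, A., Le Grand, F., 2019. Ambiguity and endogenous discounting. \emph{Journal of Mathematical Economics} 83, 48--62.

Debreu, G., 1960. Topological methods in cardinal utility theory. In: Arrow, K.J., Karlin, S., Suppes, P. (Eds.), \emph{Mathematical Methods in the Social Sciences}. Stanford University Press, 16--26.

Duffie, D., Epstein, L.G., 1992. Stochastic differential utility. \emph{Econometrica} 60, 353--394.

Epstein, L.G., 1983. Stationary cardinal utility and optimal growth under uncertainty. \emph{Journal of Economic Theory} 31, 133--152.

Epstein, L.G., 1987. The global stability of efficient intertemporal allocations. \emph{Econometrica} 55, 329--355.

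Hara, K., 2016. Characterization of stationary preferences in a continuous time framework. \emph{Journal of Mathematical Economics} 63, 34--43.

Kochov, A., 2015. Time and no lotteries: An axiomatization of maxmin expected utility. \emph{Econometrica} 83, 239--262.

Koopmans, T.C., 1960. Stationary ordinal utility and impatience. \emph{Econometrica} 28, 287--309.

Li, C., Rohde, K.I.M., Wakker, P.P., 2026. The deceptive beauty of monotonicity, and the million-dollar question: Row-first or column-first aggregation? Working paper.

Machina, M.J., Schmeidler, D., 1992. A more robust definition of subjective probability. \emph{Econometrica} 60, 745--780.

Mongin, P., Pivato, M., 2015. Ranking multidimensional alternatives and uncertain prospects. \emph{Journal of Economic Theory} 157, 146--171.

Savage, L.J., 1954. \emph{The Foundations of Statistics}. Wiley.

Uzawa, H., 1968. Time preference, the consumption function, and optimum asset holdings. In: Wolfe, J.N. (Ed.), \emph{Value, Capital and Growth}. Edinburgh University Press.

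Villegas, C., 1964. On qualitative probability $\sigma$-algebras. \emph{Annals of Mathematical Statistics} 35, 1787--1796.

Wakker, P.P., 1989. \emph{Additive Representations of Preferences}. Kluwer.

Zuber, S., 2011. Can social preferences be both stationary and Paretian? \emph{Annals of Economics and Statistics} 101/102.

}

\end{document}
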